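# Reaching the Energy–Time–Accuracy Limit of Thermodynamic Computing without Knowing the Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy–delay–deficiency product (EDDP) of a thermodynamic computer is bounded below by the squared Wasserstein distance $\mathcal W^2$ between its initial and target states. The known saturating protocol is built from the answer to the computation, and known alternatives have been assessed only numerically. Here we determine how closely matrix inversion can approach the bound when the potential depends linearly on the input matrix. For a single, slowly driven register we replace the bound by a tight one, which can exceed $\mathcal W^2$ by a factor logarithmic in the condition number. We then remove this gap with stiff auxiliary registers. One copy of the input suffices for an EDDP of $(\pi^2/8)\mathcal W^2$, for every matrix and every driving time. With $m$ copies the factor tends to one. For slow driving, the optimal worst-case factor is exactly $\pi^2/8$ with one copy and $1+e^{-2\pi\sqrt m+O(\log m)}$ with $m$ copies. The protocols use no information about the solution, while the lower bounds hold even for protocols tailored to the input.

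## I. Introduction

A thermodynamic computer encodes a problem in an energy landscape and reads the answer from thermal fluctuations [2]. The basic example is matrix inversion: oscillators with stiffness matrix $K$ equilibrate to a covariance proportional to $K^{-1}$ [3,4]. Since the appeal of such hardware is its low energy use, one would like to know the least dissipation that an actual program can achieve.

Optimal transport supplies a benchmark. Moving an overdamped system between two distributions in a fixed time dissipates an amount controlled by their Wasserstein distance [5–8]. Rolandi *et al.* [1] combined this fact with the sampling error to obtain the bound ${\rm EDDP}\ge\mathcal W^2$. They noted that the saturating control is a function of $K^{-1}$, the very matrix to be computed. They therefore studied interpolations between the initial and final potentials, and found numerically that these perform well on well-conditioned random matrices.

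Later work has explored related strategies. Whitelam [9] found in simulations that gradual loading brings a nonlinear classifier within 40% of the transport limit. Moroder, Binder and Goold [10] shortened equilibration by computing part of the spectrum digitally. Restricted control is known to raise dissipation [8,11], and interpolation paths to multimodal targets can be exponentially long [12]. To our knowledge, no protocol ignorant of the solution has been proved to approach the bound, and the unavoidable excess has not been determined.

We address both questions for matrix inversion, treating the number of copies of $K$ wired into the device as a resource. Several ingredients are borrowed. Generating rational functions of a matrix by interconnection is classical network theory [13]. Our approximants follow the constructions of Newman, Ganelius and their successors for $|x|$ [14]. The one-copy protocol follows the trigonometric path of generative modelling [15], where schedules for Gaussian targets have been optimized under several criteria [16]. Our contribution is the physical realization of such paths by potentials linear in $K$, the resulting guarantees, and the matching lower bounds.

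Section II defines the model. Section III sharpens the EDDP bound, and Sec. IV constructs the protocols. Section V treats extensions and Sec. VI concludes. The longer derivations are in the appendices.

## II. The EDDP of a computer with several registers

We set temperature and friction to one, so that $\dot z=-\nabla V+\sqrt2\,\Xi(t)$ with $\Xi$ a unit white noise. An algorithm drives the potential for a time $\tau$ and then samples for a time $\tau_S$. With the quality factor $\mathcal Q=\tau_S/(\tau+\tau_S)$ of Ref. [1],
$$
{\rm EDDP}=W_{\rm diss}(\tau+\tau_S)(1-\mathcal Q)=\tau W_{\rm diss},
$$
where $W_{\rm diss}$ is the work minus the change in nonequilibrium free energy. To invert a positive definite $d\times d$ matrix $K\ne\mathbb 1$, a register $x\in\mathbb R^d$ is taken from $\mathcal N(0,\mathbb 1)$ to $\mathcal N(0,K^{-1})$. The main result of Ref. [1] then reads
$$
{\rm EDDP}\ge\mathcal W^2={\rm Tr}\,(\mathbb 1-K^{-1/2})^2 .\tag{1}
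$$

We allow auxiliary registers $y_1,\dots,y_n\in\mathbb R^d$, with the same friction and temperature, and we count their dissipation in full. For $z=(x,y_1,\dots,y_n)$ the potential is
$$
V(z,t)=\tfrac12z^T[A(t)\otimes\mathbb 1+B(t)\otimes K]z ,\tag{2}
$$
with $A$ and $B$ real, symmetric and piecewise continuous. The device starts in the Gibbs state of an idle potential with $B=0$ and $A\succeq\mathbb 1$, in which $x\sim\mathcal N(0,\mathbb 1)$. We use the following terms.

* A protocol uses **$m$ copies** if ${\rm rank}\,B(t)\le m$, so that $K$ acts on at most $m$ linear combinations of registers.
* It is **bare** if $n=0$, so that the stiffness is $a(t)\mathbb 1+b(t)K$. All the solution-free protocols of Ref. [1] are bare.
* It is **oblivious** if $A$ and $B$ depend on the input only through a promise that its spectrum lies in $J_\kappa=[1/\kappa,\kappa]$, where $\kappa>1$.
* Its **error** is the Wasserstein distance from the final law of $x$ to the target, divided by $\mathcal W$.

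In the eigenbasis of $K$ the device splits into independent blocks. The block of eigenvalue $k$ has stiffness $H=A+kB$. Its covariance $C$ and dissipation $w(k)$ obey
$$
\dot C=2\cdot\mathbb 1-HC-CH,\qquad \dot w=\|C^{1/2}(H-C^{-1})\|_F^2,\tag{3}
$$
and $W_{\rm diss}=\sum_iw(k_i)$, summed with multiplicity.

Write $\sigma=C_{00}$ for the output variance, $r=\sqrt\sigma$ for the output width, $\xi=k^{-1/2}$ for its target value, and $s=t/\tau$. Then $\dot r^2\le\dot w$, with equality for a bare register (App. A). Hence
$$
{\rm EDDP}\ge\sum_i\int_0^1(\partial_sr_i)^2ds .\tag{4}
$$
We call the right-hand side the *action*. Its minimum is $\sum_i(\xi_i-1)^2=\mathcal W^2$, attained on the geodesic $\ell(s)=1-s+s\xi$. Auxiliary registers therefore cannot beat Eq. (1).

## III. Sharper bounds on the EDDP

Let $\mathcal E_m(K)$ be the infimum of $\liminf{\rm EDDP}$ over sequences of $m$-copy protocols whose driving time diverges and whose error vanishes. Define $\mathcal E_{\rm bare}(K)$ in the same way. These protocols may be tailored to $K$, may oscillate rapidly, and may be arbitrarily stiff.

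Appendix A shows that a bounded EDDP forces the device to stay near its instantaneous Gibbs state. The output variance is then a rational function of $k$ of degree at most $m$. The geodesic variance $\ell^2$ contains the term $k^{-1/2}$, which is not rational. This mismatch is the source of the following bounds.

### A. A bare register

Let $\Sigma_u=[\mathbb 1+u(K-\mathbb 1)]^{-1}$ and
$$
\Theta=\int_0^1\!du\,\frac{\sqrt{{\rm Tr}\,\Sigma_u\,{\rm Tr}[(K-\mathbb 1)^2\Sigma_u^3]-({\rm Tr}[(K-\mathbb 1)\Sigma_u^2])^2}}{2\,{\rm Tr}\,\Sigma_u}.
$$
The optimum is
$$
\boxed{\mathcal E_{\rm bare}(K)=d+{\rm Tr}K^{-1}-2\sqrt{d\,{\rm Tr}K^{-1}}\,\cos\min(\Theta,\pi).}\tag{5}
$$
It is strictly larger than $\mathcal W^2$ whenever $K$ has at least three distinct eigenvalues. For spectra in $J_\kappa$ with $\kappa\ge9$,
$$
\frac{\lfloor\log_8(\kappa-1)\rfloor}{48}\le\sup_K\frac{\mathcal E_{\rm bare}(K)}{\mathcal W^2}\le3\ln(1+\kappa).\tag{6}
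$$
Equation (5) and the left inequality are proved in App. A, and the right inequality in App. D. Thus no slowly driven bare protocol stays within a constant factor of Eq. (1) on all inputs.

### B. Several copies

Let $c_m=\sup_K\mathcal E_m(K)/\mathcal W^2$, where the supremum runs over all dimensions and condition numbers. Then
$$
\boxed{c_1=\frac{\pi^2}{8},\qquad c_m=1+\exp\!\big[-2\pi\sqrt m+O(\log m)\big].}\tag{7}
$$
The lower bounds come from explicit matrices (App. C). The upper bounds come from the oblivious protocols of the next section.

## IV. Protocols that need no information on the solution

Our main achievability result is the following. For every $\tau>0$, $\kappa>1$ and $\eta>0$, there is an oblivious $m$-copy protocol which, for every $K$ of any dimension with spectrum in $J_\kappa$, has error at most $\eta$ and satisfies
$$
\boxed{{\rm EDDP}\le(C_m+\eta)\,\mathcal W^2,\qquad C_1=\frac{\pi^2}8,\qquad C_m\le1+{\rm poly}(m)\,e^{-\pi\sqrt{2m}}.}\tag{8}
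$$
The polynomial is universal. For $\tau\ge\tau_0(m,\kappa,\eta)$, the exponential improves to $e^{-2\pi\sqrt m}$. In particular, oblivious protocols come arbitrarily close to Eq. (1) at every driving time.

### A. Stiff auxiliary registers

Consider the $m$-copy potential
$$
V=\tfrac12|x|^2+\tfrac12\sum_{j=1}^m\Big[\Lambda|y_j|^2+q_j^T(K-\mathbb 1)q_j\Big],\qquad q_j=u_jx+\sqrt{\Lambda\lambda_j}\,y_j,\tag{9}
$$
with scalar controls $u_j(t)\ge0$ and $\lambda_j(t)\in[0,1]$. For large $\Lambda$, the auxiliary registers relax quickly and move very little. The output then feels the effective stiffness
$$
f(k)=1+(k-1)\sum_{j=1}^m\frac{u_j^2}{1+(k-1)\lambda_j}.\tag{10}
$$

Appendix D.1 proves the precise statement. Take any bounded, piecewise continuous controls, and consider the scalar trap $\dot\sigma=2-2f\sigma$ with $\sigma(0)=1$. After slightly smoothing the controls and taking $\Lambda$ large, the full device reproduces the dissipation of this trap to within $\eta(\xi-1)^2$, and its final width to within $\eta|\xi-1|$, uniformly on $J_\kappa$. The potential starts idle and ends as $\frac12x^TKx+\frac12\Lambda\sum_j|y_j|^2$, so the auxiliary registers are decoupled before sampling.

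A scalar trap follows a prescribed variance $\sigma$ exactly when
$$
f=\frac{1-\dot\sigma/2}{\sigma}.\tag{11}
$$
We therefore need paths of small action for which Eq. (11) has the form (10).

### B. One copy

Take
$$
\sigma=\cos^2\theta+\xi^2\sin^2\theta,\qquad\theta=\frac{\pi t}{2\tau}.
$$
Substitution in Eq. (11) gives exactly the form (10), with $m=1$ and
$$
\lambda=\cos^2\theta,\qquad u^2=\sin^2\theta+\frac{\pi}{4\tau}\sin2\theta .\tag{12}
$$
These controls contain no information on $K$. To evaluate the action, we use
$$
\int_0^{\pi/2}\frac{\sin^2\theta\cos^2\theta\,d\theta}{p_1^2\cos^2\theta+p_2^2\sin^2\theta}=\frac{\pi}{4(p_1+p_2)^2},\qquad p_1,p_2>0.\tag{13}
$$
It follows that
$$
\int_0^1(\partial_sr)^2ds=\frac\pi2\,(\xi^2-1)^2\,\frac{\pi}{4(1+\xi)^2}=\frac{\pi^2}8(\xi-1)^2 .
$$
Every eigenvalue pays the same factor, which proves Eq. (8) for $m=1$.

Physically, the problem is first loaded into the stiff register, where displacements are small and therefore cheap. The combination of registers on which $K$ acts is then rotated into the output.

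### C. Many copies

In the geodesic variance $\ell^2=(1-s)^2+s^2\xi^2+2s(1-s)\xi$, only the last term needs approximating. Appendix B constructs an explicit function $\varphi\approx1$ for which $\xi\varphi(\xi)$ is rational in $k$ of degree $m-1$. With $\rho=s/(1-s)$, we set
$$
\sigma_s(k)=\frac{n_s(k)}{n_s(1)},\qquad n_s(k)=(1-s)^2+s^2\xi^2+2s(1-s)\,\xi\,\varphi(\rho^\nu\xi).\tag{14}
$$
For all $k>0$, the action of this path is at most
$$
\big[1+{\rm poly}(m)\,\delta^2\big](\xi-1)^2,\qquad
\delta^2=\begin{cases}e^{-\pi\sqrt{2(m-1)}},&\nu=0,\\ e^{-2\pi\sqrt{m-1}},&\nu=1/2.\end{cases}\tag{15}
$$
For $\nu=0$ the poles in $k$ are fixed, and the exact control (11) has the form (10) at every $\tau$. For $\nu=1/2$ the poles move, and we use the slow-driving control $f=1/\sigma$. Both cases are verified in App. D.2. This proves Eq. (8) and the upper bounds in Eq. (7).

Consequently, about $\ln^2(1/\epsilon)/(4\pi^2)$ copies are necessary and sufficient for a worst-case factor $1+\epsilon$ under slow driving, as $\epsilon\to0$. This number is independent of the dimension and of the condition number.

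### D. Finite stiffness

A constant factor requires only a modest $\Lambda$. For one copy and any $\Lambda\ge1$, loading followed by rotation gives (App. D.3)
$$
\lim_{\tau\to\infty}\frac{\rm EDDP}{\mathcal W^2}\le\left[\sqrt{\frac{\pi^2}8\Big(1+\frac4{\sqrt\Lambda}\Big)}+\sqrt{\frac{3\ln(1+\kappa)}{\Lambda}}\,\right]^2.\tag{16}
$$
An auxiliary register that is stiffer by a factor of order $\ln\kappa$ therefore removes the divergence in Eq. (6).

## V. Linear systems and general potentials

The rotation is defined for any target potential $V_1$ with Gibbs state $\rho_1$ of finite second moment. Put $U(x)=V_1(x)-|x|^2/2$ and
$$
V=\tfrac12|x|^2+\tfrac12\Lambda|y|^2+U\big(x\sin\theta+\sqrt\Lambda\,y\cos\theta\big).
$$
Its Gibbs state is the law of
$$
x=z_1\sin\theta+z_0\cos\theta,\qquad\sqrt\Lambda\,y=z_1\cos\theta-z_0\sin\theta,
$$
where $z_1\sim\rho_1$ and $z_0\sim\mathcal N(0,\mathbb 1)$ are independent. The preceding loading stage is an ordinary interpolation in the variable $\sqrt\Lambda\,y$, so its action scales as $1/\Lambda$.

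For a linear system, $V_1=\frac12x^TKx+b^Tx$ and the solution is encoded in the mean $\mu=-K^{-1}b$. The motion of the mean adds $\frac{\pi^2}8(1+\Lambda^{-1})|\mu|^2$ to the action of the rotation, while $\mathcal W^2$ gains $|\mu|^2$. The slow-driving factor $\pi^2/8$ thus carries over as $\Lambda\to\infty$.

For general $V_1$, differentiating the representation above in $\theta$ bounds the Wasserstein action of the rotation by
$$
\frac{\pi^2}8(1+\Lambda^{-1})\big(d+\langle|z_1|^2\rangle\big),
$$
whatever the barriers of $V_1$. This is the familiar advantage of diffusion paths [17]. We do not claim a constant multiple of $\mathcal W^2$ in this generality.

## VI. Conclusion and Outlook

Knowledge of the solution is not needed to approach the Wasserstein bound on the EDDP. For slow driving, a bare register loses a logarithmic factor in the worst case. One copy with an auxiliary register loses exactly $\pi^2/8$, and $m$ copies lose a factor whose excess over one decays as $e^{-2\pi\sqrt m}$, up to polynomial corrections.

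Three limitations remain. First, our lower bounds concern $\tau\to\infty$, so the optimal exponent at fixed $\tau$ is not determined. Second, Eq. (8) uses auxiliary registers much stiffer than the output, and the optimum under a common cap on stiffness is open. The comparison with Eq. (1) is made at fixed output distribution, since rescaling the output would rescale both sides. Third, as in Ref. [1], we do not count the energy used by the controller.

## Appendix A: The slow limit and the bare register

### 1. Paths available in the slow limit

Equation (3) can be written $\dot C=-(H-C^{-1})C-C(H-C^{-1})$. For any unit vector $e$, Cauchy–Schwarz then gives
$$
\Big|\frac d{dt}\sqrt{e^TCe}\Big|\le\sqrt{\dot w},\tag{A1}
$$
with equality in one dimension. This proves Eq. (4).

Fix $K$, and take a sequence of $m$-copy protocols with $\tau\to\infty$, vanishing error and ${\rm EDDP}\le M$. By Eq. (4), the widths $r_i(s)$ are bounded in $H^1[0,1]$. A subsequence converges uniformly to a path with $r_i(0)=1$ and $r_i(1)=\xi_i$, and the action is lower semicontinuous.

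Since $C(0)\preceq\mathbb 1$, Eq. (A1) gives $\|C\|\le(1+\sqrt M)^2$ at all times. Therefore
$$
\int_0^1\|C^{1/2}HC^{1/2}-\mathbb 1\|^2ds\le(1+\sqrt M)^2\int_0^1\dot w\,ds\le\frac{(1+\sqrt M)^2M}{\tau^2}\to0 .
$$
These estimates do not depend on the number of registers. Along a further subsequence, for almost every $s$ and all $i$, the matrix $H(k_i)$ is eventually positive definite and $[H(k_i)^{-1}]_{00}/\sigma(k_i)\to1$.

Because $H$ is affine in $k$, it is then positive definite on all of $[k_{\min},k_{\max}]$. Take $k_*$ in this interval and diagonalize $H(k_*)^{-1/2}BH(k_*)^{-1/2}$, which has rank at most $m$. This shows that
$$
g(k)=[H(k)^{-1}]_{00}=p_0+\sum_{j=1}^m\frac{p_j}{1+(k-k_*)\beta_j}
$$
is rational of degree at most $m$, with no pole in the interval.

Call a path *admissible* if it has the endpoints above and, at each $s$, the vector $(r_i^2)_i$ is a limit of vectors $(g(k_i))_i$ with $g$ of this kind. By continuity, our limit path is admissible. Thus **$\mathcal E_m(K)$ is at least the infimum of the action over admissible paths**. The same holds for $\mathcal E_{\rm bare}$, with $g=1/(a+bk)$.

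We also need a *crossing estimate*. Suppose $P$ functions on $[0,1]$ each cross an open interval of length $D$, and no two lie in it at the same time. If the $j$th spends a time $\Delta_j$ there, its action is at least $D^2/\Delta_j$. Since $\sum_j\Delta_j\le1$, their total action is at least $P^2D^2$.

### 2. Proof of Eq. (5)

If $K\propto\mathbb 1$, then $\Theta=0$ and slow driving follows the geodesic. Otherwise, the vectors with entries $r_i=(a+bk_i)^{-1/2}$ form a cone in $\mathbb R^d$. (The cone structure of Gaussian Wasserstein space is described in Ref. [18].) Their directions are parametrized injectively by $(a+bk_{\min})/(a+bk_{\max})\in(0,\infty)$, and the closure of this set of directions is a simple arc on the unit sphere.

With $R=|r|$ and $\vartheta$ the arclength along the arc, the Euclidean metric is $dR^2+R^2d\vartheta^2$. The cone is therefore a flat sector.

The endpoints have radii $\sqrt d$ and $\sqrt{{\rm Tr}K^{-1}}$. The arc between them is traced by $r_i(u)=[1+u(k_i-1)]^{-1/2}$ for $0\le u\le1$. Its length is
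$$
\int_0^1|r|^{-2}\sqrt{|r|^2|r'|^2-(r\cdot r')^2}\,du=\Theta .
$$
The shortest path is a straight segment in the sector if $\Theta<\pi$, and passes through the apex otherwise. Its squared length is Eq. (5). Slow driving along this path, with a small detour around the apex if necessary, approaches that value.

The same formula gives $\mathcal W^2$ when $\Theta$ is replaced by the angle between the endpoints, which is less than $\pi/2$. The two agree only if the arc is planar. The functions $r_i(u)$ for distinct $k_i$ are linearly independent, so three distinct eigenvalues exclude equality.

### 3. The logarithmic gap

Take eigenvalues $k_i=1/(1+8^i)$ for $i=1,\dots,P$. Choose their multiplicities $d_i$ so that $M\le d_i\xi_i^2\le2M$ for some large $M$. Add the eigenvalue $1$ with multiplicity at least $MP^2$. Then $\mathcal W^2\le2MP$.

Let $Z$ be the width at $k=1$ and $X_i=r_i/\xi_i$. If $Z^{-2}>3/2$ at some time, the excursion of $Z$ alone costs at least $4(1-\sqrt{2/3})^2MP^2>MP^2/24$.

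Otherwise, use the relation $X_i^{-2}=Z^{-2}+8^ia$, valid for the positive coordinates. It shows that $X_i\in(1/2,1/\sqrt2)$ requires $8^ia\in(1/2,4)$, which is possible for at most one $i$ at a time. Each $X_i$ runs from at most $1/3$ to $1$. The crossing estimate again gives an action of at least $MP^2/24$.

In both cases $\mathcal E_{\rm bare}/\mathcal W^2\ge P/48$, which is the left inequality in Eq. (6).

## Appendix B: Rational approximation of the geodesic

Here and in App. C.1, $\lesssim$ hides factors $cN^c$, with $c$ an absolute constant.

### 1. The approximant

For $N\ge1$ and $\alpha\in\{1/2,1\}$, put $L=\pi\sqrt{N/\alpha}$ and $\delta=e^{-\alpha L}$. Define
$$
v_j=L-\pi\sqrt{(j-\tfrac12)/\alpha},\qquad T(v)=\prod_{j=1}^N\tanh\frac{v-v_j}2\,\tanh\frac{v+v_j}2 .
$$
With $\Psi(v)=\min(1,\delta e^{\alpha|v|})$, we claim that
$$
|T|,\ |T'|,\ |T''|\lesssim\Psi\ \text{ everywhere},\qquad|T|\gtrsim\Psi\ \text{ at midpoints of consecutive zeros}.\tag{B1}
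$$

The counting function of the $2N$ zeros $\pm v_j$ differs by at most $1/2$ from the distribution function of the density $D(v)=(2\alpha/\pi^2)(L-|v|)_+$. Let $h(v)=-\ln|\tanh(v/2)|$, whose integral is $\pi^2/2$. Since $D$ is Lipschitz and $h$ has a finite first moment,
$$
(h*D)(v)=\alpha(L-|v|)_++O(1)=-\ln\Psi(v)+O(1).
$$

Truncate $h$ to $h_\epsilon=\min(h,h(\epsilon))$, with $\epsilon=1/(2\sqrt N)$. This changes the convolution by at most $2\epsilon\max D=O(1)$. The total variation of $h_\epsilon$ is $2h(\epsilon)=O(\ln2N)$. Integration by parts therefore gives
$$
\sum_{j,\pm}h_\epsilon(v\pm v_j)=-\ln\Psi(v)+O(\ln2N).
$$
This estimate survives the omission of one or two terms. Since $h\ge h_\epsilon$, the product rule yields the upper bounds in Eq. (B1). Consecutive zeros are more than $2\epsilon$ apart, so the truncation is inactive at midpoints. This yields the lower bound.

Consecutive zeros are also less than $2.7$ apart, and $T>0$ outside the extreme zeros. Hence $-0.6\le T<1$. Define
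$$
\varphi(e^v)=\frac{1-T(v)}{1+T(v)},\qquad\psi(v)=1-\varphi(e^v)=\frac{2T(v)}{1+T(v)}.
$$
Then $-3\le\psi\le1$, the function $\psi$ has the sign of $T$, and it obeys the bounds (B1).

The function $\varphi(\zeta)$ is the odd part of $\prod_{j,\pm}(\zeta+e^{\pm v_j})$ divided by its even part. On $\zeta=i\omega$ it equals $i\tan\Phi(\omega)$, where the phase $\Phi$ increases from $0$ to $N\pi$ for $\omega>0$. Its poles are therefore simple and imaginary, with positive residues:
$$
\varphi(\zeta)=\sum_{j=1}^N\frac{\gamma_j\zeta}{\zeta^2+e_j},\qquad
\xi\varphi(\rho^\nu\xi)=\sum_{j=1}^N\frac{\gamma_j\rho^\nu}{\rho^{2\nu}+e_jk},\qquad\gamma_j,e_j>0.\tag{B2}
$$

### 2. Proof of Eq. (15)

Take $N=m-1$ and $(\nu,\alpha)=(0,\frac12)$ or $(\frac12,1)$. Write $v=\ln\xi$, $\omega=\ln\rho$ and $q(v)=1/(1+\cosh v)$. Since $2s(1-s)\xi/\ell^2=q(\omega+v)$, the path (14) is
$$
r=\ell e^\Delta,\qquad\Delta=E(\omega,v)-E(\omega,0),\qquad E=\tfrac12\ln[1-q(\omega+v)\psi(v+\nu\omega)].
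$$
The argument of the logarithm lies in $[1/2,5/2]$. By Eq. (B1), $E$ and its derivatives up to second order are $\lesssim F(\omega,v):=q(\omega+v)\Psi(v+\nu\omega)$.

Using $\partial_s=\partial_\omega/[s(1-s)]$ and $|\xi-1|\le\ell/[s(1-s)]$, we obtain
$$
|\partial_s(r-\ell)|\lesssim\frac{\ell\,(|\Delta|+|\partial_\omega\Delta|)}{s(1-s)}.\tag{B3}
$$
A change of variables gives
$$
I(v):=\int_0^1\Big[\frac{\ell\,F(\omega,v)}{(1+\xi)s(1-s)}\Big]^2ds=\int_{\mathbb R}q(\omega+v)\,q(v)\,\Psi(v+\nu\omega)^2\,d\omega .
$$
For both parameter choices, $2\alpha|v+\nu\omega|\le|\omega+v|+|v|$. Since $q(v)\le2e^{-|v|}$, it follows that
$$
I(v)\le4\int_{\mathbb R}\min(e^{-|\omega+v|},\delta^2)\,d\omega=8\delta^2\big(1+2\ln\tfrac1\delta\big)\lesssim\delta^2 .
$$

There are now two cases.

* If $|v|\ge1$, then $\ell\le1+\xi\le3|\xi-1|$ and $|\Delta|+|\partial_\omega\Delta|\lesssim F(\omega,v)+F(\omega,0)$.
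* If $|v|\le1$, then $\ell\le e$ and $|v|\le2|\xi-1|$. The mean value theorem gives $|\Delta|+|\partial_\omega\Delta|\lesssim|v|F(\omega,0)$.

In either case, Eq. (B3) implies
$$
\int_0^1[\partial_s(r-\ell)]^2ds\lesssim[I(v)+I(0)](\xi-1)^2\lesssim\delta^2(\xi-1)^2 .
$$
Finally, $\partial_s\ell$ is constant and $r-\ell$ vanishes at both ends, so
$$
\int_0^1(\partial_sr)^2ds=(\xi-1)^2+\int_0^1[\partial_s(r-\ell)]^2ds.\tag{B4}
$$
This proves Eq. (15).

## Appendix C: Lower bounds with $m$ copies

### 1. General $m$

Use App. B.1 with $\alpha=1$ and $N=m+4$. Let $\ln\xi_i$ run over the $2N-1$ midpoints of consecutive zeros of $T$. Give $K$ the eigenvalues $\xi_i^{-2}$, with multiplicities satisfying $M\le d_i(1+\xi_i)^2\le2M$. Then $\mathcal W^2\le4NM$.

Let $g$ be rational in $k$ of degree at most $m$, with no pole in $[k_{\min},k_{\max}]$. Set $G=2g-(1+\xi^2)/2$, which has degree at most $m+1$. We claim that, at some test point,
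$$
|G-\xi|\ge|\xi-\xi\varphi(\xi)|.
$$
Suppose not. Since $\xi-\xi\varphi=\xi\psi$ alternates in sign at the test points, so does $G-\xi\varphi$. That function then has at least $2N-2$ zeros. But it is a nonzero rational function of degree at most $m+1+N=2N-3$, a contradiction.

Now $G-\xi=2[g-\ell(\frac12)^2]$. At the test points, Eq. (B1) gives $\xi|\psi|\gtrsim\delta(1+\xi)^2$. The claim passes to limits, so every admissible path has an index $i$ with
$$
|r_i(\tfrac12)^2-\ell_i(\tfrac12)^2|\gtrsim\delta(1+\xi_i)^2,\qquad\text{hence}\qquad|r_i(\tfrac12)-\ell_i(\tfrac12)|\gtrsim\delta(1+\xi_i).
$$
By Eq. (B4), its action exceeds $\mathcal W^2$ by at least
$$
4d_i\,|r_i(\tfrac12)-\ell_i(\tfrac12)|^2\gtrsim M\delta^2\gtrsim\delta^2\mathcal W^2 .
$$
Since $\delta^2=e^{-2\pi\sqrt{m+4}}$, this is the lower bound on $c_m$ in Eq. (7).

### 2. One copy

For integers $P,\Gamma\ge2$, take the following spectrum:

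* $k_i=\Gamma^{-i}$ with multiplicity $\Gamma^{P-i}$, for $i=1,\dots,P$;
* $k=\Gamma$ with multiplicity $P\Gamma^P$;
* $k=1$ with multiplicity $\Gamma^{P+1}$.

Let $X_i=r_i/\xi_i$, and let $Y$ and $Z$ be the widths at $\Gamma$ and $1$. As $\Gamma\to\infty$, we have $\mathcal W^2\sim2P\Gamma^P$. For each $\Gamma$ there is an admissible path of action at most $(c_1+1/\Gamma)\mathcal W^2$.

Along a subsequence these paths converge uniformly. In the limit $Z\equiv1$, each $X_i$ runs from $0$ to $1$, $Y$ runs from $1$ to $0$, and
$$
\frac1P\sum_{i=1}^P\int_0^1\big[(\partial_sX_i)^2+(\partial_sY)^2\big]ds\le2c_1.\tag{C1}
$$

Rational functions of degree one preserve cross ratios. Applied to $k_{i+1},k_i,1,\Gamma$, this gives
$$
(r_i^2-Y^2)(r_{i+1}^2-Z^2)=\frac{(\Gamma-k_i)(1-k_{i+1})}{(\Gamma-1)(k_i-k_{i+1})}\,(Z^2-Y^2)(r_{i+1}^2-r_i^2).
$$
This polynomial identity also holds for constants and for limits, and hence along admissible paths. Multiplying by $k_ik_{i+1}$ and letting $\Gamma\to\infty$ yields
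$$
X_{i+1}^2\,(X_i^2+Y^2-1)=0,\qquad i<P.\tag{C2}
$$

Fix $\vartheta\in(0,\pi/2)$, and consider the interval after the last time at which $Y=\cos\vartheta$. There $\sqrt{1-Y^2}\ge\sin\vartheta$. By Eq. (C2), $X_j>0$ forces $X_i=\sqrt{1-Y^2}$ for every $i<j$. In particular, at most one coordinate lies in $(0,\sin\vartheta)$ at any time.

Call $i$ *good* if $X_i=\sqrt{1-Y^2}$ throughout the interval. Suppose $i_0$ is the first index that is not good. At some time all $X_j$ with $j>i_0$ vanish, and each must later cross $(0,\sin\vartheta)$. The crossing estimate and Eq. (C1) give
$$
(P-i_0)^2\sin^2\vartheta\le2c_1P .
$$
Thus all but $O(\sqrt P)$ indices are good.

For a good index, the point $(Y,X_i)$ travels along the unit circle from angle $\vartheta$ to $\pi/2$. Its term in Eq. (C1) is therefore at least $(\pi/2-\vartheta)^2$. Letting $P\to\infty$ and then $\vartheta\to0$ gives $c_1\ge\pi^2/8$.

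## Appendix D: Further details of the protocols

### 1. Realizing the effective stiffness

*Smoothing.* Put $\hat f=(f-1)/(k-1)$ and $\hat\sigma=(\sigma-1)/(k-1)$. The scalar trap and its dissipation $w_f$ satisfy
$$
\dot{\hat\sigma}=-2(\hat f+f\hat\sigma),\qquad\frac{w_f}{(k-1)^2}=\int_0^\tau\frac{(\hat f+f\hat\sigma)^2}{\sigma}\,dt .
$$
The denominators in Eq. (10) are at least $1/\kappa$. Hence $\hat\sigma(\tau)$ and $w_f/(k-1)^2$ are continuous, uniformly on $J_\kappa$, under bounded almost-everywhere convergence of the controls.

We may therefore assume that $u_j$ and $\sqrt{\lambda_j}$ are smooth and vanish near $t=0$. We may also assume that near $t=\tau$ they all vanish except $u_1=1$.

*The stiff limit.* In the variables $(x,\hat y)$, with $\hat y=\sqrt\Lambda\,y$, the stiffness of a block is independent of $\Lambda$:
$$
G=\begin{pmatrix}G_0&b^T\\b&D\end{pmatrix},\quad G_0=1+(k-1)\sum_ju_j^2,\quad b_j=(k-1)u_j\sqrt{\lambda_j},\quad D={\rm diag}[1+(k-1)\lambda_j].
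$$
Its Schur complement $G_0-b^TD^{-1}b$ equals $f$. The moments $\sigma=\langle x^2\rangle$, $c=\langle\hat yx\rangle$ and $Q=\langle\hat y\hat y^T\rangle$ obey
$$
\begin{aligned}
\dot\sigma&=2-2(G_0\sigma+b^Tc),\\
\dot c&=-\Lambda(b\sigma+Dc)-G_0c-Qb,\\
\dot Q&=\Lambda(2\cdot\mathbb 1-DQ-QD-bc^T-cb^T).
\end{aligned}
$$

We use Tikhonov's theorem [19] in the following form. Consider a linear fast–slow system with smooth coefficients on compact time and parameter sets. If the fast block is uniformly Hurwitz and the initial data lie on the slow manifold, the solution converges uniformly to that of the reduced system.

Here the fast block is triangular with eigenvalues at most $-1/\kappa$, and the idle state lies on the slow manifold. As $\Lambda\to\infty$, the covariance therefore tends to
$$
C={\rm diag}(0,D^{-1})+\sigma\,pp^T,\qquad p=(1,-D^{-1}b),\qquad\dot\sigma=2-2f\sigma .
$$

By the first law,
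$$
w=\tfrac12\int_0^\tau{\rm Tr}[\dot GC]\,dt-\tfrac12\big[{\rm Tr}\,GC-\ln\det C\big]_0^\tau .
$$
For the limiting covariance we have
$$
{\rm Tr}\,GC=f\sigma+m,\qquad\det C=\frac{\sigma}{\det D},\qquad{\rm Tr}\,\dot GC=\dot f\sigma+\partial_t\ln\det D .
$$
The terms in $D$ cancel, and so $w\to w_f$.

The first two $k$-derivatives of the moments satisfy a triangular extension of the same system, with the same fast diagonal blocks. Convergence thus holds in $C^2(J_\kappa)$. At $k=1$ nothing moves, so $\sigma=1$ and $w=0$. Since $w\ge0$, also $\partial_kw=0$ there. Taylor's theorem now gives errors $o(1)(k-1)^2$ in $w$ and $o(1)|k-1|$ in the final width. Since $|k-1|$ and $|\xi-1|$ are comparable on $J_\kappa$, this proves the statement in Sec. IV A.

### 2. Controls for the path (14)

Fix $0<s<1$. By Eq. (B2), $\sigma_s(k)$ is a positive constant plus $m$ simple poles on $k\le0$ with positive residues. It therefore has $m$ simple zeros $-z_j<0$, and $\partial_k\sigma<0$ at each of them.

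Let $\chi(k)$ be rational and bounded at infinity, with at most simple poles located among those of $\sigma_s$. Suppose $\chi(1)=1$ and $\chi(-z_j)>0$ for all $j$. Partial fractions give
$$
\frac\chi\sigma=1+(k-1)\sum_{j=1}^m\frac{\omega_j}{(1+z_j)(k+z_j)},\qquad\omega_j=-\frac{\chi(-z_j)}{\partial_k\sigma(-z_j)}>0 .
$$
This is Eq. (10) with $\lambda_j=1/(1+z_j)$ and $u_j^2=\omega_j/(1+z_j)^2$. The controls are continuous for $0<s<1$. They are bounded in both cases below, because $\sum_ju_j^2=\partial_kf(1)$.

*Fixed poles ($\nu=0$).* Take $\chi=1-\dot\sigma/2$. The variance is proportional to $\tilde n=1+2\rho\,\xi\varphi(\xi)+\rho^2/k$, with a positive factor independent of $k$. We have
$$
\rho\,\partial_\rho\tilde n=\tilde n-1+\rho^2/k ,
$$
which is negative at a zero of $\tilde n$ with $k<0$. Hence $\chi(-z_j)>1$ for every $\tau$, and the scalar trap follows the path exactly.

*Moving poles ($\nu=1/2$).* Take $\chi=1$. The last term of $n_s$ is
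$$
2\sum_j\frac{\gamma_j[s(1-s)]^{3/2}}{s+(1-s)e_jk},
$$
so $\sigma_s$ and $\partial_k\sigma_s$ are $C^1$ in $s\in[0,1]$. Let $\tilde\sigma$ be the actual variance under $f=1/\sigma_s$, and set $S=\tau(\sigma_s-\tilde\sigma)/(k-1)$. Then $S(0)=0$ and
$$
\partial_sS=\tau\Big[\frac{\partial_s\sigma_s}{k-1}-\frac{2S}{\sigma_s}\Big],\qquad\frac{\partial_s\tilde\sigma}{k-1}=\frac{2S}{\sigma_s}.
$$
As $\tau\to\infty$, $S$ stays bounded, and the bracket tends to zero uniformly on $J_\kappa$ away from $s=0$. The final error is thus $O(1/\tau)$. Moreover, $\tau w_f/(k-1)^2$ converges uniformly to the action of the path divided by $(k-1)^2$.

### 3. Finite stiffness

For a smooth positive definite quadratic potential, $\lim_{\tau\to\infty}\tau W_{\rm diss}$ is the Bures–Wasserstein action of the Gibbs path [1,8].

*Loading.* Keep $u=0$ and raise $\lambda$ from $0$ to $1$ according to
$$
\frac{d\lambda}{ds}=2\ln(1+\kappa)\,\frac{(\lambda+1/\kappa)(1-\lambda+1/\kappa)}{1+2/\kappa}.
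$$
For $\Lambda=1$ the width is $r=[1+\lambda(k-1)]^{-1/2}$. If $1\le k\le\kappa$, its action is at most
$$
2\ln(1+\kappa)\int_0^1\Big(\lambda+\frac1k\Big)(\partial_\lambda r)^2d\lambda=\frac{\ln(1+\kappa)}4(1+\xi)^2(2+\xi^2)(\xi-1)^2\le3\ln(1+\kappa)(\xi-1)^2.
$$
The case $k<1$ follows from the symmetry $r(\lambda;k)=\xi\,r(1-\lambda;1/k)$. Applied to the output register, this schedule proves the right inequality in Eq. (6). Applied to the stiff register, it costs $1/\Lambda$ times as much.

*Rotation.* Set $u=\sin\theta$, $\lambda=\cos^2\theta$ and $\epsilon=1/\Lambda$, and let $\theta$ increase uniformly from $0$ to $\pi/2$. The Gibbs covariance is
$$
C={\rm diag}(1,\epsilon)+(\xi^2-1)pp^T,\qquad p=(\sin\theta,\sqrt\epsilon\cos\theta).
$$
For $2\times2$ matrices, evaluation in the eigenbasis of $C$ shows that the squared Bures–Wasserstein speed is the left-hand side below. Here it equals
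$$
\frac{{\rm Tr}\,C'^2+\det C\;{\rm Tr}(C^{-1}C')^2}{4\,{\rm Tr}\,C}=(\xi^2-1)^2\,\frac{(1-\epsilon)^2\sin^2\theta\cos^2\theta+\epsilon}{p_1^2\cos^2\theta+p_2^2\sin^2\theta},
$$
where the prime denotes $\partial_\theta$, $p_1^2=1+\epsilon\xi^2$ and $p_2^2=\xi^2+\epsilon$. By Eq. (13), the action is
$$
\frac{\pi^2}8(\xi^2-1)^2\Big[\frac{(1-\epsilon)^2}{(p_1+p_2)^2}+\frac{2\epsilon}{p_1p_2}\Big]\le\frac{\pi^2}8(1+4\sqrt\epsilon)(\xi-1)^2 .
$$
The inequality uses $p_1+p_2\ge1+\xi$ and $p_1p_2\ge\sqrt\epsilon\,(1+\xi^2)$. Dividing the driving time between the two stages in proportion to the square roots of their bounds gives Eq. (16).
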